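# Dips of unbounded contrast in the expansion of anomalous Floquet-Anderson insulators

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodically driven lattice can localize all of its bulk states and still carry a chiral edge current. Signatures of this phase, the anomalous Floquet-Anderson insulator, were recently observed with cold atoms as a dip in the participation length of an expanding cloud. Their interpretation rests on finite-size numerics, and neither quantized pumping nor re-localization at strong disorder was resolved. Here, we prove all three effects for a tunneling-modulated honeycomb lattice in a static, correlated speckle potential. The drive consists of one long and two short pulses. If the short pulses are brief enough, the system is an anomalous Floquet-Anderson insulator throughout any prescribed range of disorder strengths, however wide its Floquet bands. The participation length falls, rises and falls again, and the dip contrast can be brought arbitrarily close to its maximum of one. The edge pumps one particle per cycle across the dip and none after re-localization. We also construct a topologically trivial drive with exactly the same dip, which shows that the edge measurement is indispensable.

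---

Periodic driving can produce chiral edge modes between bands whose Chern numbers all vanish [1,2], as demonstrated in optical honeycomb lattices [3]. Such bands are free to localize. The resulting anomalous Floquet-Anderson insulator (AFAI) combines a completely localized bulk with a quantized edge current [4]. Numerical studies predict an AFAI in the continuously driven honeycomb lattice [5] and a transition to a trivial insulator at strong disorder [4,5]. Arceri *et al.* [6] recently found that the participation length of an atomic cloud has a minimum at intermediate speckle strength, where chiral edge motion persists. The dip is most pronounced for narrow bands. Their simulations support complete localization at the minimum, and they name re-localization and quantized pumping as the next steps.

Rigorous work covers separate parts of this picture. Quantized pumping has been derived under the assumption of complete localization [7]. Localization has been proved for one-dimensional quantum walks [8,9], for unitary networks with independent phases near fully localized limits [10–12], and for strongly disordered driven lattices at sufficiently high frequency [13]. A recent preprint establishes point spectrum for the static two-dimensional Anderson model at every disorder strength [14]. None of these results gives an AFAI with dispersive bands, or a non-monotonic participation length. In this work, we obtain both, together with pumping and re-localization, by choosing a drive that nearly splits the lattice into one-dimensional systems. All proofs are in the Supplemental Material (SM).

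We label the unit cells by $(m,j)\in\mathbb Z^2$, with sites $A_{m,j}$ and $B_{m,j}$. The three bond types are

$$1:\ A_{m,j}\text{–}B_{m,j},\qquad 2:\ A_{m,j}\text{–}B_{m,j+1},\qquad 3:\ B_{m,j+1}\text{–}A_{m+1,j}.$$

Zigzag chain $j$ consists of the sites $A_{m,j}$ and $B_{m,j+1}$, $m\in\mathbb Z$. Both sites of cell $(m,j)$ have the coordinate $X=m+j/2$ along the chains. We write $|x-y|$ for the maximum-norm distance between the cells of two sites. With $\hbar=1$, the Hamiltonian is

$$H(t)=-\sum_{i=1}^3J_i(t)K_i+\lambda\sum_xv_x|x\rangle\langle x|,\tag{1}$$

where $K_i$ is the adjacency matrix of the bonds of type $i$. As in the step drive of Ref. [1], the three types are switched on in turn, but we give the steps unequal lengths:

- $J_1=\theta$ for unit time, with $0<\theta<\pi/2$;
- then $J_2=\pi/(2\tau)$ for a time $\tau\le1$;
- then $J_3=\pi/(2\tau)$ for a time $\tau$.

The period is $T=1+2\tau=2\pi/\omega$, and $U$ denotes the Floquet propagator. At $\tau=0$, the short pulses become instantaneous swaps.

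The disorder has mean strength $\lambda$ and acts throughout the cycle. We set $v_x=|g_x|^2$, where $g$ is a stationary, centered, circular complex Gaussian field with $\mathbb E|g_x|^2=1$. Each $v_x$ thus has the exponential distribution of optical speckle. We assume that the covariance $\Gamma$ of $g$ vanishes beyond a distance $R_0$ and that $\Gamma\ge\sigma^2>0$ as an operator.

For any fixed normalized initial state $\psi$, the disorder-averaged image after $n$ cycles and its participation length are

$$\rho_n(y)=\mathbb E|\langle y|U^n|\psi\rangle|^2,\qquad \ell_p(\lambda,n)=\Big(\sum_y\rho_n(y)^2\Big)^{-1/2}.\tag{2}$$

This is the observable measured in Ref. [6], with sites in place of pixels. We call the bulk *completely localized* if there are $C,c>0$ such that

$$\mathbb E\sup_{n\in\mathbb Z}|\langle y|U^n|x\rangle|\le Ce^{-c\sqrt{|x-y|}}\quad\text{for all }x,y.\tag{3}$$

This bounds all moments of the displacement at all times and implies pure point spectrum [10].

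To probe the edge, we keep only the chains $j\ge0$. We release an atom from each of the $2R$ sites $A_{0,j},B_{0,j+1}$ with $0\le j<R$, in separate runs. Let $S(n,R)$ be the sum of their disorder-averaged displacements in $X$ after $n$ cycles. We say that the edge *pumps $W$ particles per cycle* if

$$|S(n,R)-Wn|\le C\big(R+n^2e^{-c\sqrt R}\big)\quad\text{for all }n,R\ge1.\tag{4}$$

Taking $R$ to be a large multiple of $\log^2n$ gives $S/n=W+O(n^{-1}\log^2n)$. By linearity, $S$ is also the mean charge transported when the first $R$ chains are filled with free fermions, so this is the pump of Ref. [4]. A completely localized system is an AFAI if $W=1$ and a trivial Anderson insulator if $W=0$.

**Theorem 1.** *Fix $\theta$ and $\Gamma$.*

*(a) For every compact interval $I\subset(0,\infty)$ there is $\tau_I>0$ such that the system is an AFAI for all $\lambda\in I$ and $0\le\tau\le\tau_I$. At $\tau=0$ it is an AFAI for every $\lambda>0$, with exponential decay in Eq. (3).*

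*(b) There is $K_0$ such that the system is a trivial Anderson insulator whenever $\lambda\tau\ge K_0$.*

*Within each of these two parameter regions, the constants in Eqs. (3) and (4) can be chosen uniformly.*

The mechanism is visible at $\tau=0$. The two swaps move every $A$ amplitude one cell to the right and every $B$ amplitude one cell to the left. The long pulse mixes $A$ and $B$ within a cell. Each row of cells therefore forms an independent *ladder*, a one-dimensional random quantum walk. As in coupled-wire constructions of quantum Hall states [15], a ladder takes its right-movers and left-movers from adjacent chains. A zigzag boundary leaves one row of right-movers unpaired, and these cannot backscatter.

Without disorder, the quasienergies obey $\cos(ET)=-\cos\theta\cos k$. Both gaps have width $2\theta/T$, and the edge mode crosses both. The joint bandwidth used in Ref. [6], the two band widths plus the smaller gap, is $\Lambda=(1-\theta/\pi)\omega$. Theorem 1 thus includes arbitrarily weak disorder and bands that fill almost the entire Floquet zone.

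We now turn to bulk expansion. Weak disorder localizes the ladders and shrinks the cloud. Stronger disorder detunes the long pulse, which suppresses the process that reverses an atom's direction. The short pulses remain resonant until $\lambda\sim1/\tau$, so the cloud grows again before tunneling is finally blocked.

**Theorem 2.** *There is a constant $C_0$, depending only on $\theta,\Gamma,\psi$, with the following property. For every $K$ there are disorder strengths $0<\lambda_-<1<\lambda_+$, an expansion time $n$ and $\tau_0>0$ such that, for all $0<\tau\le\tau_0$,*

$$\ell_p(\lambda_-,n)\ge K,\qquad\ell_p(1,n)\le C_0,\qquad\ell_p(\lambda_+,n)\ge K,\qquad\ell_p(\lambda,n)\le C_0\ \ \text{for }\lambda\ge K_0/\tau.\tag{5}$$

*The system is an AFAI throughout $[\lambda_-,\lambda_+]$. Both upper bounds hold at every expansion time.*

Ref. [6] measures the dip contrast relative to a plateau at strong disorder. Our curve eventually falls again, so we use its value at $\lambda_+$ instead. For $K>C_0$,

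$$\mathcal D=\frac{\ell_p(\lambda_+,n)-\ell_p(1,n)}{\ell_p(\lambda_+,n)+\ell_p(1,n)}\ge\frac{K-C_0}{K+C_0},$$

which can be made arbitrarily close to one.

An explicit bound is available for images that are also averaged over expansion times. Let $\bar\rho$ be the long-time average of $\rho_n$, and let $\bar\ell_p$ be its participation length.

**Theorem 3.** *For all $\lambda>0$ and $0\le\tau\le1$,*

$$\bar\ell_p\ge\tfrac12\,\varepsilon^{-1/4},\qquad\varepsilon=\theta^2\min\Big\{1,\frac{8}{\sigma^2\lambda}\Big\}+\lambda^2\tau^2.\tag{6}$$

*Moreover, $\bar\ell_p\to\infty$ as $\lambda\to0$, uniformly in $\tau$.*

At $\lambda=\tau^{-2/3}$, Eq. (6) gives $\bar\ell_p\ge c\,\tau^{-1/6}$, whereas $\bar\ell_p\le C_0$ at $\lambda=1$ for small $\tau$. The contrast between these two points is at least $1-C\tau^{1/6}$. At $\tau=0$, Eq. (6) also gives, for every disorder strength,

$$\bar\ell_p\ge\tfrac12\big[\pi(1-\Lambda/\omega)\big]^{-1/2}.$$

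The floor of the dip therefore diverges as the bands fill the Floquet zone, in line with the bandwidth trend of Ref. [6], although the phase itself survives.

Having established the dip, we ask whether it detects topology. Take $\tau=0$, independent speckle ($\Gamma=1$) and a single-site initial state, and apply the long pulse to the bonds of type 2 instead of type 1. This second drive never couples different chains. The relabeling $B_{m,j+1}\to B_{m,j}$ maps its propagator onto the original one and preserves the law of the disorder. The two drives thus have *identical* $\ell_p(\lambda,n)$ for all $\lambda$ and $n$. For the second drive, however, the half-plane is a direct sum of complete, localized ladders, so $W=0$. A dip alone therefore implies neither a nonzero pump nor a transition at finite disorder.

In conclusion, we have proved that a driven honeycomb lattice with static speckle displays a dip of arbitrarily large participation-length ratio inside an AFAI phase, followed by re-localization into a trivial insulator. The pumped charge is quantized in both phases and can be obtained from center-of-mass displacements of individually released wave packets.

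The results concern a two-band model with an anisotropic pulse sequence and a hard edge. They do not cover the sinusoidal drive of Ref. [6], hybridization with $p$-bands, or strictly band-limited speckle. We have not optimized $\tau_I$ or the exponent in Eq. (6). The location of the transition between the two insulators also remains open.

---

# Supplemental Material

- S.I Propagator and speckle statistics
- S.II Analytical methods: moments of the Green function
- S.III Analytical methods: localization on a ladder
- S.IV Analytical methods: localization in two dimensions
- S.V Analytical methods: quantized edge transport
- S.VI Analytical methods: time-averaged participation length
- S.VII Analytical methods: participation length at a single expansion time

## S.I Propagator and speckle statistics

We have $U=U_3U_2U_1$, where each factor is a direct sum of two-site gates. A gate of duration $\Delta t$ and area $\beta$ on the bond $xy$ equals

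$$e^{-i[\lambda\Delta t\,\mathrm{diag}(v_x,v_y)-\beta\sigma_x]}=e^{-i\phi}\begin{pmatrix}q&r\\ r&\bar q\end{pmatrix},\qquad q=\cos\Omega-id\,\frac{\sin\Omega}{\Omega},\quad r=i\beta\,\frac{\sin\Omega}{\Omega}.\tag{S.1}$$

Here $\phi=\lambda\Delta t(v_x+v_y)/2$, $d=\lambda\Delta t(v_x-v_y)/2$ and $\Omega=\sqrt{\beta^2+d^2}$. Long gates have $(\Delta t,\beta)=(1,\theta)$, and short gates have $(\tau,\pi/2)$.

In Secs. S.II and S.IV we allow two modifications: any gate may be *cut* ($\beta=0$), and any short gate may be made *ideal* ($\Delta t=0$). In all cases, $\langle y|U|x\rangle=0$ for $|x-y|>1$, and $U|x\rangle$ depends only on $v$ within distance one of $x$.

For a set of cells $D$ with projector $P_D$, and $1<|z|\le2$, define $G_D=(z-P_DUP_D)^{-1}$ on $\ell^2(D)$, extended by zero. We write $G$ when $D$ is the whole lattice. For $D'\subset D$, the resolvent identities read

$$G_DP_{D'}=G_{D'}+G_DP_{D\setminus D'}UG_{D'},\qquad P_{D'}G_D=G_{D'}+G_{D'}UP_{D\setminus D'}G_D.\tag{S.2}$$

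Since $\Gamma\ge\sigma^2$, we can write $g=h+\sigma\xi$. The $\xi_x$ are independent standard complex Gaussians, and $h$ is an independent Gaussian field with covariance $\Gamma-\sigma^2$. Variables in regions more than $R_0$ apart are independent.

Given $h$, the $v_x$ are independent. With $\mu=|h_x|/\sigma$, the variable $u=v_x/\sigma^2$ has the conditional density

$$f(u)=e^{-\eta^2}\int_0^{2\pi}\frac{d\alpha}{2\pi}\,e^{-2\mu\sqrt u(1-\cos\alpha)},\qquad\eta=\sqrt u-\mu.$$

This density is continuous and positive on $[0,\infty)$, and at most one. In particular, $v_x-v_y$ has density at most $\sigma^{-2}$.

The integral is at most $C(1+\mu\sqrt u)^{-1/2}$. Also, $\mu^2\le2\mu\sqrt u+\eta^2$ and $|u-\mu^2|\le(1+\mu)(2|\eta|+\eta^2)$. Hence

$$f(u)\le\frac{C(1+|\eta|)e^{-\eta^2}}{1+\mu}\le\frac{C'(1+\mu)}{(u-\mu^2)^2+(1+\mu)^2}.\tag{S.3}$$

Thus the conditional density of $v_x$ is bounded by a universal multiple of a Cauchy density with center $|h_x|^2$ and width $\gamma_x\ge\sigma^2$.

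## S.II Analytical methods: moments of the Green function

We use fractional moments [10,16]. The potential enters all three pulses, so we replace the usual rank-one argument by analyticity in $v$.

**Lemma 1.** *For $\lambda\ge\lambda_0>0$, uniformly in $D,z,\tau$ and the modifications,*

$$\mathbb E|G_D(y,x)|^{1/2}\le C,\qquad\mathbb E\big[(|z|^2-1)\|G|x\rangle\|^2\,\big|\,h,\ \xi\text{ outside the cell of }x\big]\le C.\tag{S.4}$$

*Proof.* Let $Z\subset D$ consist of the cells of $x$ and $y$, and let $\chi$ be a unit vector supported in $Z$. Continue the at most four variables $v_w$, $w\in Z$, to the lower half-plane. Then $U$ is an analytic contraction. Set $\varphi=G_D\chi$ and

$$F=2z\langle\chi,\varphi\rangle-1,\qquad\text{so that}\qquad\operatorname{Re}F=|z|^2\|\varphi\|^2-\|P_DU\varphi\|^2>0.$$

The function $F$ is bounded and analytic. By the Poisson formula, the averages of $F$ and $F^{1/2}$ over the Cauchy densities of Eq. (S.3) equal their values at $v_w=|h_w|^2-i\gamma_w$.

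At that point, the long gates in $Z$ have norm at most $e^{-\lambda\sigma^2}$. Since $P_DU\varphi=z\varphi-\chi$,

$$\|\varphi\|^2-4\|P_Z\varphi\|\le\|P_DU\varphi\|^2\le\|\varphi\|^2-(1-e^{-2\lambda\sigma^2})\|P_Z\varphi\|^2.$$

It follows that $|F|\le1+16/(1-e^{-2\lambda\sigma^2})$ there.

Now $|F|^{1/2}\le\sqrt2\operatorname{Re}F^{1/2}$. Equation (S.3) therefore bounds the conditional expectations of both $|F|^{1/2}$ and $\operatorname{Re}F$. Polarization in $\chi$ gives the first claim. The choice $y=x$, $\chi=|x\rangle$ and $D=\mathbb Z^2$ gives the second. ∎

From now on, $s=1/12$.

## S.III Analytical methods: localization on a ladder

Set $\tau=0$ and fix a row $j$. Let $a_m,b_m$ be the amplitudes on $A_{m,j},B_{m,j}$, and let $q_m,r_m,\phi_m,d_m$ describe the long gate in cell $m$. Almost surely, $0<|r_m|<1$. With $\zeta_m=-e^{-i\phi_m}/z$, the eigenvalue equation is

$$a_{m+1}=\zeta_m(q_ma_m+r_mb_m),\qquad b_{m-1}=\zeta_m(r_ma_m+\bar q_mb_m).$$

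Using $\bar r_m=-r_m$, we rewrite it as

$$\binom{a_{m+1}}{b_m}=M_m\binom{a_m}{b_{m-1}},\qquad M_m=\frac1{\bar q_m}\begin{pmatrix}\zeta_m&r_m\\ \bar r_m&\zeta_m^{-1}\end{pmatrix}.\tag{S.5}$$

For $|z|=1$, the matrix $M_m$ is a phase times an element of $SU(1,1)$. It acts on $u_m=a_m/b_{m-1}$ by

$$u_{m+1}=\zeta_m\,\mathcal A_{r_m}(\zeta_mu_m),\qquad\mathcal A_r(u)=\frac{u+r}{\bar ru+1}.\tag{S.6}$$

**Lemma 2.** *For $\tau=0$ and $\lambda$ in a compact interval $I=[\lambda_1,\lambda_2]\subset(0,\infty)$, uniformly in $D$ and $z$,*
$$\mathbb E|G_D(y,x)|^s\le Ce^{-c|x-y|}.$$

*Proof.* The matrix element vanishes unless $x$ and $y$ lie on one ladder and all intervening cells belong to $D$. Let their cells be $m_1$ and $m_2>m_1+1$; the opposite order is symmetric. Let $J$ be the interval strictly between them, and set $D'=D\cap\{m<m_2\}$. Two applications of Eq. (S.2) give

$$G_D(y,x)=G_D(y,A_{m_2})\;\mathcal T\;\langle A_{m_1+1}|UP_{\{m_1\}}G_{D'}|x\rangle,\qquad\mathcal T=\langle A_{m_2}|UG_J|A_{m_1+1}\rangle.$$

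By Hölder's inequality and Lemma 1, it suffices to show that $\mathbb E|\mathcal T|$ decays exponentially in $|J|$.

*Reduction to the unit circle.* Put $\varphi=G_J|A_{m_1+1}\rangle$. Nothing inside $J$ feeds the site $A_{m_1+1}$, so $z\varphi(A_{m_1+1})=1$ and $\|P_JU\varphi\|^2=|z|^2\|\varphi\|^2-1$. Unitarity then gives $|\mathcal T|^2\le1-(|z|^2-1)\|\varphi\|^2\le1$.

Thus $\mathcal T$ is rational and bounded on $|z|>1$. By subharmonicity, it is enough to bound $\mathbb E|\mathcal T|$ uniformly on $|z|=1$. Equation (S.5) gives $\mathcal T=\det M/M_{22}$, where $M$ is the product of the $M_m$ over $J$. On the circle, $|\mathcal T|=1/|M_{22}|$.

*Averaging.* Following an idea of Ref. [17], we use the unitary representation

$$\pi(M)f=|(M^{-1})'|^{1/2}f\circ M^{-1}$$

on $L^2$ of the circle with normalized measure. If $M$ has diagonal entry $\alpha$ and off-diagonal entry $\beta$ in $SU(1,1)$ form, then

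$$\langle1,\pi(M)1\rangle=\int|\alpha-\bar\beta u|^{-1}\ge\Big|\int(\alpha-\bar\beta u)^{-1}\Big|=\frac1{|\alpha|}=|\mathcal T|.\tag{S.7}$$

For a single $\mathcal A_r$, Parseval's identity gives

$$\langle1,\pi(\mathcal A_r)1\rangle=|q|\sum_{k\ge0}16^{-k}\binom{2k}k^2|r|^{2k}\le|q|(1-|r|^2)^{-1/4}\le1-\frac{|r|^2}4.\tag{S.8}$$

The first inequality holds term by term, because the ratios of successive coefficients satisfy $(1-\frac1{2k})^2\le1-\frac3{4k}$.

Suppose first that $\zeta_m$ is uniform. By Eq. (S.6), the average of $\pi(M_m)$ maps each Fourier mode $u^l$ to a multiple of $u^{-l}$. Since $\pi(\mathcal A_r)$ preserves positivity, each multiplier is bounded by Eq. (S.8). The averaged operator has norm at most $1-|r_m|^2/4$.

For the actual disorder, condition on $h$ and on all differences $\Delta_m=v_{A_m}-v_{B_m}$. The $\phi_m$ are then independent. The variable $(v_{A_m}+v_{B_m})/2$ has a continuous positive density $p_m$ on $[|\Delta_m|/2,\infty)$. Hence the density of $\zeta_m$ relative to the uniform law is at least

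$$c_m=\frac{2\pi}{\lambda_2}\min_{0\le w\le2\pi/\lambda_1}p_m\big(|\Delta_m|/2+w\big)>0.$$

Splitting off this uniform component bounds the norm of the conditional average of $\pi(M_m)$ by $1-c_m|r_m|^2/4$.

Each of these bounds depends only on its own cell. We keep every $(R_0+1)$-th cell and use independence in Eq. (S.7):

$$\mathbb E|\mathcal T|\le\Big(1-\tfrac14\mathbb E\big[c_0|r_0|^2\big]\Big)^{\lfloor|J|/(R_0+1)\rfloor}.$$

The expectation on the right is positive and continuous in $\lambda$, so it is bounded below on $I$. ∎

## S.IV Analytical methods: localization in two dimensions

We need a finite-volume criterion in the spirit of Refs. [18,19]. Let $\mathcal B_L(x)$ be the box of cells within distance $L$ of $x$. Define $\Phi(L)$ as the supremum of $\mathbb E|G_D(y,x)|^s$ over $z$, over pairs with $|x-y|=L$, and over sets $D$ contained in $\mathcal B_L(x)$ or in $\mathcal B_L(y)$. Put $b=R_0+3$.

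**Lemma 3.** *For $\lambda\ge\lambda_0$ there is $C_2=C_2(\lambda_0,\Gamma)$ with the following property. If $C_2L_0^4\Phi(L_0)\le1/e$ for some $L_0\ge b$, then Eq. (3) holds, with constants depending only on $\lambda_0,\Gamma,L_0$.*

*Proof.* Let $D$ be arbitrary and $|x-y|\ge2L+b$. Set $D_1=D\cap\mathcal B_L(x)$ and $D_2=D\cap\mathcal B_L(y)$. Equation (S.2) bounds $|G_D(y,x)|$ by a sum of $O(L^2)$ terms of the form

$$|G_{D_2}(y,w)|\,|G_D(w',u')|\,|G_{D_1}(u,x)|,\qquad|u-x|=|w-y|=L.$$

The two outer factors are independent. Call their product $Y$ and the middle factor $Z$. Hölder's inequality gives

$$\mathbb E(YZ)^s\le(\mathbb EY^s)^{3/4}\,(\mathbb EY^sZ^{4s})^{1/4}.$$

The last factor is bounded by Hölder's inequality and Lemma 1, since $6s=1/2$. For some $C_1\ge1$ we obtain

$$\mathbb E|G_D(y,x)|^s\le C_1L^2\Phi(L)^{3/2}.\tag{S.9}$$

Set $L_{k+1}=2L_k+b\le3L_k$, $C_2=(81C_1)^2$ and $e_k=C_2L_k^4\Phi(L_k)$. Equation (S.9) implies $e_{k+1}\le e_k^{3/2}$, so $e_k\le\exp[-(3/2)^k]$. We have $L_k\le2^k(L_0+b)$ and $3/2>\sqrt2$. Applying Eq. (S.9) with $L_{k+1}\le|x-y|<L_{k+2}$, and Lemma 1 at short distances, yields

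$$\mathbb E|G_D(y,x)|^s\le Ce^{-c\sqrt{|x-y|}}\quad\text{for all }D.\tag{S.10}$$

To pass to the dynamics, we adapt the second-moment argument of Ref. [20]. Take $D=\{u:|u-x|\ge2\}$, so that $G_D$ does not depend on $v$ in the cell of $x$. For $y\in D$, Eq. (S.2) gives

$$|G(y,x)|\le Y\,\|G|x\rangle\|,\qquad Y=\sum_{|u-x|=2}|G_D(y,u)|.$$

The same inequality holds trivially with $Y$ replaced by one, and $\min\{1,Y^2\}\le Y^s$. The conditional bound in Eq. (S.4), followed by Eq. (S.10), gives

$$(|z|^2-1)\,\mathbb E|G(y,x)|^2\le Ce^{-c\sqrt{|x-y|}}.\tag{S.11}$$

For $y\notin D$, this follows directly from Eq. (S.4).

Finally, $(|z|^2-1)G^\dagger G$ is the Poisson kernel of $U$. With $z=|z|e^{i\alpha}$,

$$\sup_n|\langle y|U^n|x\rangle|\le\liminf_{|z|\downarrow1}\int_0^{2\pi}\frac{d\alpha}{2\pi}\,(|z|^2-1)\sum_u|G(u,y)||G(u,x)|.$$

Fatou's lemma, the Cauchy–Schwarz inequality and Eq. (S.11) prove Eq. (3). ∎

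At $\tau=0$, Lemma 2 can replace Eq. (S.10) in this argument, which gives exponential decay.

It remains to verify the criterion. Let $U^0$ be a reference propagator covered by Lemma 1, and set $\delta=\sup_x\mathbb E\|(U-U^0)|x\rangle\|$. In a box of radius $L_0$, the identity $G_D-G_D^0=G_D(U-U^0)G_D^0$ has $O(L_0^2)$ terms per matrix element. Hölder's inequality and Lemma 1 give

$$\Phi(L_0)\le\Phi^0(L_0)+CL_0^2\delta^s.\tag{S.12}$$

*Localization in Theorem 1(a).* Let $U^0$ have only ideal short gates. A short gate differs from its ideal value by at most $\lambda\tau(v_x+v_y)$, so $\delta\le C\lambda\tau$. By Lemma 2, we can choose $L_0$ with $C_2L_0^4\Phi^0(L_0)\le1/(2e)$ throughout $I$. We then choose $\tau_I$ so small that Eq. (S.12) verifies the criterion. The same choice works if any subset of the short gates is ideal.

*Localization in Theorem 1(b).* Let $U^0$ have every gate cut. It is diagonal, so $\Phi^0=0$. By Eq. (S.1), cutting a gate changes it by at most $C\min\{1,|d|^{-1}\}\le C|d|^{-1/2}$. Since $v_x-v_y$ has bounded density and $\tau\le1$, we get $\delta\le C(\lambda\tau)^{-1/2}$. Take $L_0=b$ and $\lambda_0=1$. The criterion holds once $\lambda\tau$ exceeds a constant $K_0\ge1$. It also holds if any subset of the gates of $U$ is cut.

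## S.V Analytical methods: quantized edge transport

Let $U_E$ be the propagator on the chains $j\ge0$, obtained by cutting the type-1 bonds in row $0$. Define

$$\mu_n(x)=\mathbb E\langle x|U_E^{-n}XU_E^n-X|x\rangle.$$

In the regime of Theorem 1(b), $U_E$ itself satisfies Eq. (3). Hence $|\mu_n(x)|\le C$, and Eq. (4) holds with $W=0$.

In the regime of Theorem 1(a), let $U'$ be $U_E$ with ideal short gates on chain $0$, and let $\mu_n'$ be its displacements. The row $A_{m,0}$ decouples and moves one cell per cycle, so $\mu_n'(A_{0,0})=n$. The remaining sites form the cells with $j\ge1$. On them, $U'$ agrees with the full-plane propagator that has ideal gates on chain $0$. That propagator satisfies Eq. (3), so $|\mu_n'(x)|\le C$ at all these sites.

Let $\Pi$ project onto the rows $j\le1$. Then $U_E-U'=(U_E-U')\Pi$. For $x$ in chain $j\ge1$, telescoping gives

$$\mathbb E\|(U_E^n-U'^n)|x\rangle\|\le2\sum_{k<n}\mathbb E\|\Pi U'^k|x\rangle\|\le Cne^{-c\sqrt j}.$$

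Both evolutions change $X$ by at most $n$. Therefore

$$|\mu_n(x)-\mu_n'(x)|\le Cn^2e^{-c\sqrt j}.\tag{S.13}$$

Next we show that

$$\sum_{x:\,m=0}\big[\mu_n(x)-\mu_n'(x)\big]=0.\tag{S.14}$$

Cut the lattice along a second zigzag line, far enough away that no term of this finite sum changes. On the resulting strip, $\operatorname{tr}O=\sum_{x:\,m=0}\mathbb E\langle x|O|x\rangle$ is a trace on bounded finite-range operators that are covariant under translations in $m$.

By cyclicity, the flow $\operatorname{tr}(V^\dagger XV-X)$ of a unitary $V$ is additive under products [21]. It vanishes for a single layer of gates, because $V^\dagger XV-X$ then consists of traceless blocks. It therefore vanishes for both $U_E^n$ and $U'^n$, which proves Eq. (S.14).

Combining these facts,

$$S(n,R)=\sum_{\text{chains }j<R}\mu_n'(x)+\sum_{\text{chains }j\ge R}\big[\mu_n'(x)-\mu_n(x)\big]=n+O(R)+O\big(n^2e^{-c'\sqrt R}\big),$$

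where both sums run over $m=0$. This is Eq. (4) with $W=1$ and completes the proof of Theorem 1. ∎

## S.VI Analytical methods: time-averaged participation length

The long-time average $\bar\rho(y)$ exists by Wiener's theorem. Any density of total weight at most one satisfies $\sum_y\rho(y)^2\le\sup_y\rho(y)$, so we bound the density at a single site.

Suppose that $U^{-k}|y\rangle=f_k+e_k$ for $0\le k<M$, and let $\mathcal G$ be the Gram matrix of the $f_k$. For every unit vector $\varphi$,

$$\sum_{k<M}|\langle y|U^k|\varphi\rangle|^2\le2\|\mathcal G\|+2\sum_{k<M}\|e_k\|^2.\tag{S.15}$$

We apply this with $\varphi=U^n\psi$.

*The rising flank.* In one cycle, $X$ can increase by one only if the atom is on $A$ after the long pulse and hops in both short pulses. Consequently, a single path leads from $A_{m-k,j}$ to $A_{m,j}$ in $k$ cycles. It stays on its site in every long gate and hops in every short gate. The same holds for $B$ in the opposite direction.

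Let $y_k$ be the starting site of this path to $y$, and let $f_k$ be the component of $U^{-k}|y\rangle$ on $y_k$. The $y_k$ are distinct, so $\|\mathcal G\|\le1$. The path amplitude is a product of $3k$ gate amplitudes. Hence $\|e_k\|^2$ is at most the sum of the $3k$ probabilities of leaving the path.

For a long gate, this probability is $|r|^2\le\theta^2\min\{1,d^{-2}\}$. The density of $d$ is at most $2/(\sigma^2\lambda)$, so its mean is at most $\theta^2\min\{1,8/(\sigma^2\lambda)\}$.

For a short gate, it is $|q|^2\le d^2$, because the gate is within $|d|$ of a swap up to a phase. Since $\mathbb E(v_x-v_y)^2\le2$, its mean is at most $\lambda^2\tau^2/2$.

Thus $\mathbb E\|e_k\|^2\le k\varepsilon$, and Eq. (S.15) gives, for every $n$ and $M$,

$$\frac1M\sum_{k<M}\rho_{n+k}(y)\le\frac2M+\varepsilon M.\tag{S.16}$$

For $\varepsilon\le1$, the choice $M=\lceil\sqrt{2/\varepsilon}\rceil$ yields $\sup_y\bar\rho(y)\le4\sqrt\varepsilon$. For $\varepsilon>1$ this bound is trivial. Equation (6) follows.

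*The falling flank.* Let $U_c$ be the propagator at $\lambda=0$, which is independent of $\tau$, and take $f_k=U_c^{-k}|y\rangle$. Its bands are analytic and nonconstant, so its spectrum is continuous. Wiener's theorem gives

$$\|\mathcal G\|\le1+2\sum_{k=1}^{M-1}|\langle y|U_c^k|y\rangle|=o(M).$$

This is uniform in $y$, since there are only two inequivalent sites. Duhamel's formula and $\mathbb Ev_x^2=2$ give $\mathbb E\|e_k\|^2\le2(\lambda kT)^2$. Hence

$$\sup_y\bar\rho(y)\le o(1)+C\lambda^2M^2,$$

where $o(1)$ refers to $M\to\infty$ and is independent of $\lambda$ and $\tau$. Sending first $\lambda\to0$ and then $M\to\infty$ completes the proof of Theorem 3. ∎

## S.VII Analytical methods: participation length at a single expansion time

A narrow peak that keeps moving could have a broad time average. To prove Theorem 2, we must exclude this behavior in the disorder-averaged image.

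**Lemma 4.** *Let $\tau=0$ and $\lambda>0$, and fix $\gamma\notin\pi\mathbb Z$. Almost surely, a ladder has no two eigenvalues $z$ and $ze^{i\gamma}$.*

*Proof.* For $|z|=1$, Eq. (S.5) preserves $|a_m|^2-|b_{m-1}|^2$ and has determinant of modulus one. A solution that is square-summable on a half-line is therefore unique up to a factor, and it has $|u_m|=1$. When they exist, the left solution determines $u_{-1}$ from the cells $m\le-2$, and the right solution determines $u_2$ from the cells $m\ge2$.

By Eq. (S.6), an eigenvalue $z$ must satisfy

$$u_0\zeta_0^2+(r_0-\bar r_0u_0u_1)\zeta_0-u_1=0,\tag{S.17}$$

where

$$u_0=\zeta_{-1}\mathcal A_{r_{-1}}(\zeta_{-1}u_{-1}),\qquad u_1=\zeta_1^{-1}\mathcal A_{r_1}^{-1}(u_2/\zeta_1).$$

The condition at $ze^{i\gamma}$ is a second quadratic in $\zeta_0$. It is obtained by replacing every $\zeta_m$ by $e^{-i\gamma}\zeta_m$ and using the corresponding unimodular values of $u_{-1},u_2$. The resultant of the two quadratics is a rational function of $\zeta_{-1}$ and $\zeta_1$.

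This function does not vanish identically. Indeed, continue it to $\zeta_{-1}\to0$ and $\zeta_1\to\infty$. Then $u_0\sim r_{-1}\zeta_{-1}$ and $u_1\sim-r_1/\zeta_1$, so the roots of Eq. (S.17) are asymptotic to

$$-\frac{r_1}{r_0\zeta_1}\qquad\text{and}\qquad-\frac{r_0}{r_{-1}\zeta_{-1}}.$$

The roots of the second quadratic are asymptotic to these values multiplied by $e^{2i\gamma}\ne1$. The two quadratics thus have no common root in this limit.

Let $\mathcal N$ be the set of $z$ for which the half-line solutions exist at both $z$ and $ze^{i\gamma}$ and the resultant vanishes. This set does not depend on $\phi_0$. Given $h$, all $d_m$ and the remaining phases, $(\phi_{-1},\phi_1)$ has a density. Each fixed $z$ therefore belongs to $\mathcal N$ with probability zero. By Fubini's theorem, $\mathcal N$ almost surely has Lebesgue measure zero.

We finish by spectral averaging [22]. For $x$ in cell $0$ and $n\ge1$, the amplitude $\langle x|U^n|x\rangle$ is a polynomial in $e^{-i\phi_0}$ without constant term. The spectral measure of $|x\rangle$, averaged over uniform $\phi_0$, is consequently the uniform measure. Since $\phi_0$ has a conditional density, this spectral measure almost surely gives zero weight to $\mathcal N$.

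An eigenfunction cannot vanish on both sites of cell $0$, by the eigenvalue equation and Eq. (S.5). Hence no eigenvalue lies in $\mathcal N$. But if $z$ and $ze^{i\gamma}$ were both eigenvalues, $z$ would lie in $\mathcal N$. ∎

*Proof of Theorem 2.* We begin with the upper bounds. Approximating $\psi$ by a finitely supported state in Eq. (3) shows that the weight of $\rho_n$ outside a large box is small, uniformly in $n$. Choose a box with $N_0$ sites that always holds at least $3/4$ of the weight. The Cauchy–Schwarz inequality gives

$$\ell_p,\ \bar\ell_p\le\tfrac43\sqrt{N_0}=:C_0.$$

By the uniformity in Theorem 1, one box works for $\lambda=1$ with $\tau\le\tau_{\{1\}}$, and for all $\lambda\tau\ge K_0$. In particular, $C_0$ is independent of $K$.

For the lower bounds, first set $\tau=0$ and fix $\lambda>0$. The spectrum is pure point. Let $P_z$ be the eigenprojections of the ladder containing $y$, and set $\alpha_z=\langle y|P_z|\psi\rangle$, so that $\sum_z|\alpha_z|\le1$. Then

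$$\rho_n(y)=\mathbb E\sum_{z,z'}\alpha_z\bar\alpha_{z'}(z/z')^n=\int w^n\,\nu_y(dw)$$

for a finite complex measure $\nu_y$ on the circle. By Lemma 4, it can have atoms only at $w=\pm1$. The atom at $1$ equals $\bar\rho(y)$. By the Cauchy–Schwarz inequality, the atom at $-1$ has modulus at most $\bar\rho(y)$.

By Wiener's theorem, the contribution of the remaining part tends to zero along a set of times of density one. This holds simultaneously for any finite set of sites, and localization controls all other sites uniformly in time. For every $\eta>0$, we conclude that

$$\sup_y\rho_n(y)\le2\sup_y\bar\rho(y)+\eta\tag{S.18}$$

on a set of times of density one.

By Sec. S.VI, at $\tau=0$ we have $\sup_y\bar\rho(y)\to0$ both as $\lambda\to0$ and as $\lambda\to\infty$. Choose $\lambda_-<1<\lambda_+$ such that this supremum is at most $1/(4K^2)$ at both points, and take $\eta=1/(4K^2)$. Two sets of density one intersect, so there is a common time $n$ with $\ell_p(\lambda_\pm,n)>K$.

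At fixed $\lambda$ and $n$, the propagator converges strongly as $\tau\to0$ for every disorder realization. By dominated convergence, $\rho_n$ converges in $\ell^1$. Both strict inequalities therefore persist for all sufficiently small $\tau>0$. Decreasing $\tau_0$ below $\tau_{\{1\}}$ and $\tau_{[\lambda_-,\lambda_+]}$ completes the proof. ∎
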